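\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\G}{{\cal G}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf A conservation law for the helicity amplitudes\\ of diffractive vector-meson production.}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
We consider the five helicity amplitudes of diffractive vector-meson production in the colour-dipole picture, which contains two-gluon exchange. For massless quarks and any rotationally invariant $q\bar q$ wave function, we show that they obey a conservation law which does not depend on the target. At every $t\ne0$, the two helicity-conserving amplitudes, as functions of $Q^2$, determine the three spin-flip ones. Exact $s$-channel helicity conservation over a range of $Q^2$ is possible only if the cross section vanishes. At twist 3 the law becomes three differential equations in $Q$. Near $t=0$ we obtain optimal upper and lower bounds on the leading spin flip, one pair of which holds for any quark mass. We give the consequences for the spin-density matrix elements.
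\end{quote}

\section{Introduction}

The decay of the meson in $\gamma^*p\to Vp$ shows how the pomeron acts on the spin of a $q\bar q$ pair. H1 and ZEUS have observed in this way that the meson does not always keep the helicity of the photon \cite{HERA}.

We write the amplitudes as $A_{\lambda_V\lambda_\gamma}$. For natural-parity exchange,
\begin{equation}
A_{-\lambda_V\,-\lambda_\gamma}=(-1)^{\lambda_V-\lambda_\gamma}A_{\lambda_V\lambda_\gamma}.
\end{equation}
This leaves the non-flip amplitudes $A_{00}$ and $A_{11}$, the single flips $A_{01}$ and $A_{10}$, and the double flip $A_{1-1}$. The hypothesis of $s$-channel helicity conservation (SCHC) sets the last three to zero.

Ivanov and Kirschner \cite{IK}, and Kuraev, Nikolaev and Zakharov \cite{KNZ}, calculated the flips from two-gluon exchange. In \cite{IK} the ratios of amplitudes at small $t$ are expressed through a constant gluon anomalous dimension, as Martin, Ryskin and Teubner had done for $\sigma_L/\sigma_T$ \cite{MRT}. Royen \cite{Royen} evaluated four amplitudes numerically, for a given meson vertex and proton form factor, and predicted the 15 spin-density matrix elements. Both \cite{KNZ} and \cite{Royen} note that the flips disappear without Fermi motion.

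Later work added the twist-3 distribution amplitudes \cite{tw3} and dipole amplitudes which depend on impact parameter and orientation \cite{HXY,MRSS}. The leading-order impact factors are now known at twist 3 for all helicities and all $t$, with saturation included \cite{BFSW,B26}. In these calculations each amplitude is a separate integral over a model of the target.

Here we eliminate the target. We derive identities among the five amplitudes which hold for every dipole amplitude at finite $t$, and we show that no others exist. To our knowledge these identities, and the bounds on SCHC violation obtained below, are new. Our framework is the leading-order impact factor of the $q\bar q$ Fock state. Three-parton terms and ${\cal O}(\alpha_S)$ corrections to the impact factor are not included.

Section 2 gives the amplitudes and the conservation law. Their properties are derived in section 3 and applied to the matrix elements in section 4. We conclude in section 5.

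\section{Kinematics and the five helicity amplitudes.}

The quark carries a momentum fraction $z$, and the pair has transverse size ${\bf r}$. The momentum transfer $\boldsymbol\Delta$, with $t=-\Delta^2$, lies along the $x$ axis, and $\phi$ is the azimuth of ${\bf r}$. We use
\begin{equation}
u=z(1-z),\qquad \beta=1-2z,\qquad s=\sqrt{1-\beta^2}=2\sqrt u,\qquad \zeta=\sqrt u\,r .
\end{equation}
The variable $\beta$ measures the longitudinal Fermi momentum, and $\zeta$ is the variable of light-front holography \cite{BdT}.

Up to a factor independent of $Q$ and of the helicities, the amplitudes are \cite{IK,HXY,MRSS}
\begin{equation}
A_{\lambda_V\lambda_\gamma}=\int_0^1dz\int\frac{d^2{\bf r}}{2\pi}\;
e^{i\beta\boldsymbol\Delta\cdot{\bf r}/2}\,\N(r,\phi)\;
\frac12\sum_{h=\pm1}\Psi_{V,h}^{\lambda_V*}\,\Psi_{\gamma,h}^{\lambda_\gamma}.
\label{amp}
\end{equation}
The quark and antiquark helicities are $h/2$ and $-h/2$. The function $\N$ is the dipole amplitude, Fourier transformed with respect to the midpoint of the pair. Its dependence on $\Delta$ is left implicit. It is taken at a fixed rapidity, so that it depends on neither $z$ nor $Q$.

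We assume only that $\N$ is even in $\phi$, as it is for an unpolarised target, that it is continuously differentiable for $r>0$, and that
\begin{equation}
|\N|\le C(1+r)^p,\qquad |r\partial_r\N|\le C(1+r)^{1+p},\qquad 0\le p<1 .
\label{growth}
\end{equation}
This allows for saturation, and also for the logarithmic growth produced by two massless gluons. The function $\N$ may be complex and may contain any angular harmonics.

Except in section 3.5, the quarks are massless. A pair with relative transverse momentum ${\bf k}$ then has invariant mass $M=k/\sqrt u$. Up to a common factor, the $\gamma_\mu$ vertex is $\beta k_j+ih\epsilon_{jl}k_l$ for a transverse polarisation $j=x,y$. It is $2uM$ for a longitudinal meson and $2uQ$ for a longitudinal photon \cite{IK}. We multiply it by $\psi(M)/u$, with $\psi=1/(M^2+Q^2)$ for the photon, and Fourier transform using $d^2{\bf k}=uM\,dM\,d\phi_k$. For both particles we find
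\begin{equation}
\Psi^0_h=\sqrt u\,s\,f_0(\zeta),\qquad
\Psi^j_h=i\sqrt u\,(\beta\hat r_j+ih\epsilon_{jl}\hat r_l)\,f_1(\zeta).
\label{wf}
\end{equation}
The photon has $f_a=QK_a(Q\zeta)$. The meson has $f_a=g_a$, where
\begin{equation}
g_a(\zeta)=\int_0^\infty dM\,w(M)\,J_a(M\zeta),\qquad w=M^2\psi .
\end{equation}
We use $e_\pm=\mp(1,\pm i)/\sqrt2$. The amplitudes then have the same relative signs as in \cite{IK}.

The choice of the $\gamma_\mu$ vertex is no restriction on a rotationally invariant $q\bar q$ state. A photon creates massless quarks only with opposite helicities, and the angular dependence of that component is fixed by $J^P=1^-$ \cite{IK}. Radial excitations and $S$--$D$ mixing therefore change only $w$.

We take $w$ real, non-zero, integrable and decreasing at least exponentially. The $g_a$ are then bounded and analytic on the real axis, and their zeros are isolated. If $\int w\,dM=1$ and $\int Mw\,dM=\bar M>0$, their first terms at small $\zeta$ are
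\begin{equation}
g_0=1,\qquad g_1=\bar M\zeta/2 .
\label{t3}
\end{equation}
We call (\ref{t3}) the twist-3 form, and our results apply to it as well. For $\bar M=m_V$ it gives the Wandzura--Wilczek overlaps of \cite{B26} with the asymptotic distribution amplitude.

\subsection{The non-flip amplitudes.}

We trade $r$ for $\zeta$, so that $u\,dz\,d^2{\bf r}/(2\pi)=\zeta\,d\zeta\,d\beta\,d\phi/(4\pi)$, and define
\begin{equation}
\G(\zeta,\beta,\phi)=\exp\Big(\frac{i\zeta\Delta\beta\cos\phi}{s}\Big)\,\N\Big(\frac{2\zeta}{s},\phi\Big),
\qquad
\av{\cdots}=\int_{-1}^1\frac{d\beta}2\int_0^{2\pi}\frac{d\phi}{2\pi}\,(\cdots).
\end{equation}
The helicity sum in (\ref{amp}) gives a factor $s^2$ for two longitudinal particles, and $\delta_{ij}-s^2\hat r_i\hat r_j$ for two transverse ones. Hence
\begin{align}
A_{00}&=Q\int_0^\infty\zeta\,d\zeta\,K_0(Q\zeta)\,g_0\,P, & P(\zeta)&=\av{s^2\G},\label{A00}\\
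A_{11}&=Q\int_0^\infty\zeta\,d\zeta\,K_1(Q\zeta)\,g_1\,U, & U(\zeta)&=\tfrac12\av{(1+\beta^2)\G}.\label{A11}
\end{align}
We shall also need $Z=\av{\beta^2\G}=U-P/2$.

\subsection{The flip amplitudes.}

The helicity sum gives $i\beta s\hat r_j$ for a transverse photon and a longitudinal meson, and the opposite sign for the reverse transition. The double flip comes from the traceless part of $-s^2\hat r_i\hat r_j$. Terms odd in $\phi$ drop out, and
\begin{align}
A_{01}&=\frac Q{\sqrt2}\int_0^\infty\zeta\,d\zeta\,K_1(Q\zeta)\,g_0\,S, & S(\zeta)&=-i\av{\beta s\cos\phi\;\G},\label{A01}\\
A_{10}&=-\frac Q{\sqrt2}\int_0^\infty\zeta\,d\zeta\,K_0(Q\zeta)\,g_1\,S, &&\label{A10}\\
A_{1-1}&=\frac Q2\int_0^\infty\zeta\,d\zeta\,K_1(Q\zeta)\,g_1\,D, & D(\zeta)&=\av{s^2\cos2\phi\;\G}.\label{A1m1}
\end{align}
No expansion in $\Delta$ or $1/Q$ has been made. The target enters only through the four profiles $P,U,S,D$, which depend neither on $Q$ nor on the meson. By (\ref{growth}), they are bounded by a constant times $(1+\zeta)^p$.

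\subsection{The conservation law.}

Let $\theta=\zeta\partial_\zeta$. Since $\partial_\beta s=-\beta/s$, we have
\[
(\beta\theta-s^2\partial_\beta)\frac\zeta s=0,\qquad
(\beta\theta-s^2\partial_\beta)\frac{\zeta\beta}s=-\zeta s .
\]
Therefore, for any $\N$,
\begin{equation}
\big[\beta\theta-s^2\partial_\beta+i\zeta\Delta\,s\cos\phi\big]\,\G=0 .
\label{transport}
\end{equation}
This equation says that the scattering of two quarks at given positions does not depend on how they share the momentum.

We multiply (\ref{transport}) by a polynomial $f$ in $\beta$ and $s\cos\phi$, average, and integrate by parts in $\beta$:
\begin{equation}
\theta\av{\beta f\,\G}+\av{\partial_\beta(s^2f)\,\G}+i\zeta\Delta\av{s\cos\phi\,f\,\G}=0 .
\label{moment}
\end{equation}
The boundary terms vanish because $s^2\G={\cal O}(s^{2-p})$. The derivative $\theta$ can be taken out of the average because $\theta\G={\cal O}(s^{-1-p})$ is integrable in $\beta$, locally uniformly in $\zeta$.

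For $f=\beta$ we have $\partial_\beta(s^2f)=s^2-2\beta^2$. For $f=s\cos\phi$ we have $\partial_\beta(s^2f)=-3\beta s\cos\phi$. In both cases (\ref{moment}) closes on the profiles which appear in the amplitudes:
\begin{align}
\zeta\Delta\,S&=(\theta-2)Z+P=(\theta-2)U-\tfrac12(\theta-4)P,\label{c1}\\
\zeta\Delta\,D&=-2(\theta-3)S-\zeta\Delta\,P .\label{c2}
\end{align}
These two equations are our main result.

They have a geometrical meaning. Let ${\bf b}$ be the centre of momentum of two quarks held at fixed positions. As $z$ varies, the point $({\bf b},\zeta)$ describes a half-circle. This is a geodesic of the hyperbolic space $H_3$, with direction $n=(s\cos\phi,s\sin\phi,\beta)$. The dipole amplitude is constant along it, like the distribution function of a collisionless gas. Equations (\ref{c1}, \ref{c2}) express the conservation of the stress tensor $\av{n_an_b\G}$ of that gas.

Moment equations of this type are standard in integral geometry \cite{Sh}. The space $H_3$ is known as the impact-parameter space of conformal Regge theory. In that setting Cornalba, Costa and Penedones \cite{CCP} decomposed the photon impact factor into transverse spins 0 and 2, which corresponds to the two free functions found below.

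\section{Properties of the amplitudes.}

\subsection{The flips are fixed by the non-flip amplitudes.}

The transforms in (\ref{A00})--(\ref{A1m1}) are one-to-one. Indeed, suppose that $\int\zeta K_a(Q\zeta)f\,d\zeta$ vanishes on an open interval of $Q$, with $f$ continuous and polynomially bounded. By analyticity it vanishes for all $Q>0$. The identity $\partial_Q[QK_1(Q\zeta)]=-Q\zeta K_0(Q\zeta)$ reduces the case $a=1$ to $a=0$. For $a=0$ the integral equals $\int_Q^\infty dq\,L(q)/\sqrt{q^2-Q^2}$, where $L$ is the Laplace transform of $\zeta f$. Abel inversion gives $L=0$, and so $f=0$.

Thus $A_{00}$ and $A_{11}$ determine $g_0P$ and $g_1U$. As the zeros of $g_a$ are isolated, they determine $P$ and $U$. For $\Delta\ne0$, (\ref{c1}) then gives $S$, and (\ref{c2}) gives $D$. We have shown the following.

\medskip\noindent
{\it For a given meson wave function and a given $t\ne0$, the values of $A_{00}$ and $A_{11}$ on any open interval of $Q$ determine $A_{01}$, $A_{10}$ and $A_{1-1}$ at all $Q>0$, whatever the dipole amplitude.}
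\medskip

The reduction to two functions cannot be improved. In the appendix we construct, at any $\Delta\ne0$, a dipole amplitude for which $P$ and $U$ are arbitrary smooth functions of compact support in $\zeta>0$. There is therefore no further identity valid for all $\N$.

\subsection{Impossibility of SCHC.}

Take $\Delta\ne0$, and suppose that $A_{1-1}$ and one of the single flips vanish on an open interval of $Q$. Then $S=D=0$, and (\ref{c2}) gives $P=0$. Equation (\ref{c1}) leaves $Z\propto\zeta^2$, and the growth bound forces $Z=0$. Hence $U=0$ as well.

\medskip\noindent
{\it If SCHC holds at some $t\ne0$ on an open interval of $Q$, then all five amplitudes vanish at that $t$, for every $Q$.}
\medskip

No positivity was needed. In particular, no choice of the orientation dependence of $\N$ can cancel the flips while leaving a non-zero cross section.

This conclusion also holds at twist 3, in the Wandzura--Wilczek approximation, for the distribution amplitude $6u[1+\frac32a_2(5\beta^2-1)]$ used in \cite{B26}, if $0<|a_2|<1/4$. By eqs.~(2.20), (2.25), (2.27) and (3.2)--(3.8) of that paper, the averages then acquire the extra factors
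\begin{equation}
\begin{array}{ll}
1-\frac32a_2+\frac{15}2a_2\beta^2 &\quad\mbox{in $A_{00}$ and $A_{01}$},\\[1mm]
1-\frac{11}4a_2+\frac{15}4a_2\beta^2 &\quad\mbox{in $A_{10}$},\\[1mm]
1-\frac14a_2+\frac{15}4a_2\beta^2 &\quad\mbox{in $A_{1-1}$}.
\end{array}
\end{equation}
The weight of $A_{11}$ becomes a quadratic polynomial in $\beta^2$. Both non-flip profiles are therefore combinations of $Z$, $P$ and $P_2=\av{\beta^2s^2\G}$.

The first two factors are linearly independent, their determinant being $\frac{15}4a_2(4a_2-1)$. So $A_{01}=A_{10}=0$ implies $\av{\beta s\cos\phi\,\G}=\av{\beta^3s\cos\phi\,\G}=0$. Equation (\ref{moment}), with $f=s\cos\phi$, $\beta^2s\cos\phi$ and $\beta s^2$ in turn, now gives
\[
\av{s^2\cos^2\!\phi\;\G}=0,\qquad \av{\beta^2s^2\cos^2\!\phi\;\G}=0,\qquad (\theta-5)P_2+P=0 .
\]
By the first two equations, $A_{1-1}=0$ reads $(4-a_2)P+15a_2P_2=0$. The third then gives $P_2\propto\zeta^\nu$, with $\nu=10(2+a_2)/(4-a_2)>4$. The growth bound forces $P_2=0$. It follows that $P=0$, and then $Z=0$ as before.

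\subsection{Dependence on $Q^2$.}

With the twist-3 form (\ref{t3}), the profiles can be eliminated explicitly. Put $\Theta=Q\partial_Q$ and ${\cal K}[f]=\int_0^\infty\zeta K_0(Q\zeta)f\,d\zeta$. The relation $K_0'=-K_1$, an integration by parts and Bessel's equation give, respectively,
\begin{gather}
Q\int_0^\infty\zeta^2K_1(Q\zeta)f\,d\zeta=-\Theta{\cal K}[f],\nonumber\\
{\cal K}[\theta f]=-(\Theta+2){\cal K}[f],\qquad
Q^2{\cal K}[\zeta^2f]=\Theta^2{\cal K}[f].
\label{rules}
\end{gather}
There are no boundary terms, since the functions $f$ used here are polynomially bounded at infinity and ${\cal O}(1/\zeta)$ at the origin. The amplitudes become
\begin{gather*}
A_{00}=Q\,{\cal K}[P],\qquad A_{11}=-\frac{\bar M}2\Theta{\cal K}[U],\qquad A_{1-1}=-\frac{\bar M}4\Theta{\cal K}[D],\\
A_{01}=-\frac1{\sqrt2}\Theta{\cal K}[S/\zeta],\qquad A_{10}=-\frac{\bar MQ}{2\sqrt2}{\cal K}[\zeta S].
\end{gather*}
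We apply $-\Theta{\cal K}$ to (\ref{c1}), and to (\ref{c2}) divided by $\zeta$. We also use the last rule of (\ref{rules}) with $f=S/\zeta$. This gives
\begin{align}
(\Theta+4)A_{11}+\frac{\bar M}4\,\Theta(\Theta+6)\frac{A_{00}}Q&=-\sqrt2\,\Delta\;\Theta\,\frac{A_{10}}Q,\label{R1}\\
2\sqrt2\,(\Theta+4)A_{01}+\Delta\;\Theta\,\frac{A_{00}}Q&=\frac{4\Delta}{\bar M}\,A_{1-1},\label{R2}\\
A_{10}&=\frac{\bar M}2\,\frac{\partial A_{01}}{\partial Q}.\label{R3}
\end{align}
These equations hold to all orders in $t/Q^2$ and in the ratio of the saturation scale to $Q$.

All five amplitudes vanish as $Q\to\infty$. Given $A_{00}$ and $A_{11}$, one therefore obtains $A_{10}$ from (\ref{R1}) by one integration, $A_{01}$ from (\ref{R3}) by another, and $A_{1-1}$ from (\ref{R2}).

\subsection{The limit $|t|\to0$.}

We now assume that the first bound in (\ref{growth}) is uniform at small $\Delta$, and that $\N\to\sigma(r)/2$, where $\sigma$ is the dipole cross section. Only the sine part of the exponential in $\G$ contributes to $S$. Since $|\sin x|\le|x|$, dominated convergence gives $S/\Delta\to\zeta Z/2$ and
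\begin{equation}
\frac{A_{01}}\Delta\to\frac Q{2\sqrt2}\int_0^\infty\zeta^2d\zeta\,K_1(Q\zeta)\,g_0\,Z .
\label{small}
\end{equation}
The rest of section 3 refers to this limit.

At twist 3, the relation $Z=U-P/2$ turns (\ref{small}) into
\begin{equation}
A_{01}=\frac\Delta{\sqrt2}\left[\frac{A_{11}}{\bar M}+\frac Q4\,\frac\partial{\partial Q}\frac{A_{00}}Q\right].
\label{local}
\end{equation}
As a check, take $\sigma\propto r^{2-2\gamma}$, for which these integrals converge when $0<\gamma\le1$. Then $Z=P/(2\gamma)$, and with (\ref{R3}) we find
\[
\frac{A_{11}}{A_{00}}=\frac{2-\gamma}2\,\frac{\bar M}Q\,\frac{1+\gamma}\gamma,\qquad
\frac{A_{01}}{A_{00}}=\frac{2-\gamma}2\,\frac\Delta{\sqrt2\,\gamma Q},\qquad
\frac{A_{10}}{A_{01}}=-\frac{2-\gamma}2\,\frac{2\bar M}Q .
\]
These are the ratios of \cite{IK}, apart from the factor $(2-\gamma)/2$, which equals 1 in their leading-logarithmic approximation.

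Let us now bound the flip without choosing $\sigma$, in the spirit of the dipole-model bounds on structure functions \cite{EN}. Suppose only that $\sigma$ is positive and non-decreasing. We use Chebyshev's inequality: two non-decreasing functions of the same variable have a non-negative covariance.

At fixed $\zeta$, the function $\G=\sigma(2\zeta/s)/2$ is non-decreasing in $\beta^2$. As $\av{\beta^2}=1/3$, we have $\av\G/3\le Z\le\av\G$. With $U=(\av\G+Z)/2$, this becomes
\begin{equation}
U/2\le Z\le U .
\end{equation}
Assume that $g_0$ and $g_1$ are positive, and that $\mu_-\le 2g_1/(\zeta g_0)\le\mu_+$. Comparing (\ref{small}) with (\ref{A11}), we obtain at every $Q$
\begin{equation}
\frac{\sqrt{|t|}}{2\sqrt2\,\mu_+}\le\frac{A_{01}}{A_{11}}\le\frac{\sqrt{|t|}}{\sqrt2\,\mu_-}.
\label{window}
\end{equation}
At twist 3, $\mu_\pm=\bar M$, so the ratio is known within a factor of 2 for every such target. The same is true without any twist expansion for $w\propto Me^{-2M/\bar M}$, for which $g_1=\bar M\zeta g_0/2$ exactly.

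At twist 3 both constants are optimal. The lower bound is reached by a black disc, for which $\sigma$ is constant. For the upper bound, take $\sigma=r^2/(1+r^2/r_0^2)$ and let $r_0\to\infty$. Then $P\le2\zeta^2$ stays bounded, while $Z$ increases without limit because $\av{\beta^2/s^2}$ diverges. The ratio of the integrals of $Z$ and of $U=Z+P/2$ thus tends to 1.

\subsection{Fermi momentum and quark mass.}

For a longitudinal meson we can remove the restrictions on the quark mass $m_q$ and on the $z$ dependence. We work at leading twist in the meson, so that $\Psi_V^0$ is replaced by a distribution amplitude $\varphi(z)\ge0$. If $m_q=0$ we require $\varphi={\cal O}(u)$ at the end points.

Let $\bar Q^2=m_q^2+uQ^2$. The opposite-helicity components of the photon are $\frac12s^2QK_0(\bar Qr)$ and $i\bar QK_1(\bar Qr)(\beta\hat r_j+ih\epsilon_{jl}\hat r_l)$. Expanding the phase of (\ref{amp}) to first order, we get
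\begin{equation}
\frac{A_{01}}{A_{00}}=\frac\Delta{2\sqrt2\,Q}\,
\frac{\int dz\,\varphi\,\beta^2\,(-\bar QX')}{\int dz\,\varphi\,(1-\beta^2)\,X},
\qquad X(\bar Q)=\int d^2{\bf r}\,K_0(\bar Qr)\,\sigma(r).
\label{massive}
\end{equation}
We define
\begin{equation}
B_k=\frac{\int dz\,\varphi\,\beta^2\,\bar Q^{-2k}}{\int dz\,\varphi\,(1-\beta^2)\,\bar Q^{-2k}} .
\end{equation}

If $\sigma$ is positive and non-decreasing, then $\bar Q^2X=\int d^2{\bf y}\,K_0(y)\,\sigma(y/\bar Q)$ is non-increasing in $\bar Q$. This has two consequences. First, $-\bar QX'\ge2X$. Second, $\bar Q^2X$ is non-decreasing in $\beta^2$, because $\bar Q$ decreases with $\beta^2$. By Chebyshev's inequality, the mean of $\beta^2$ with weight $\varphi X$ is then at least its mean with weight $\varphi/\bar Q^2$. The latter is in turn at least its mean $\overline{\beta^2}$ with weight $\varphi$. Since $x/(1-x)$ increases with $x$,
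\begin{equation}
\frac{A_{01}}{A_{00}}\ \ge\ \frac{\sqrt{|t|}}{\sqrt2\,Q}\,B_1\ \ge\
\frac{\sqrt{|t|}}{\sqrt2\,Q}\;\frac{\overline{\beta^2}}{1-\overline{\beta^2}} .
\label{lower}
\end{equation}

If moreover $\sigma/r^2$ is non-increasing, then $\bar Q^4X$ is non-decreasing in $\bar Q$. The same two steps, reversed, give $-\bar QX'\le4X$ and, whenever $B_2$ is finite,
\begin{equation}
\frac{A_{01}}{A_{00}}\ \le\ \frac{\sqrt{2|t|}}{Q}\,B_2 .
\label{upper}
\end{equation}

The first inequality in (\ref{lower}) is an equality for a black disc. For $m_q>0$, (\ref{upper}) is approached as $\sigma\to r^2$, which is the leading-logarithmic case of \cite{KNZ}. For $m_q=0$ and $\varphi=6u$, one has $B_1=1/2$.

Equation (\ref{lower}) is a quantitative converse to the observation of \cite{KNZ,Royen}. Longitudinal Fermi motion is sufficient for a spin flip, as well as necessary, and it sets the smallest size that the flip can have.

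\section{Spin-density matrix elements.}

We use the definitions of Schilling and Wolf \cite{SW}, as listed in the appendix of \cite{Royen}. Let $\epsilon$ be the photon polarisation parameter, and put
\[
R=\frac{A_{00}^2}{A_{11}^2},\qquad \eta=\frac{A_{01}}{A_{11}},\qquad \eta'=\frac{A_{10}}{A_{11}} .
\]
For small $|t|$ and $\sigma>0$ these ratios are real. Dropping the double flip and the terms quadratic in the single flips, we have
\begin{align}
r^5_{00}&=\frac{\sqrt{2R}\;\eta}{1+\epsilon R},&
{\rm Re}\,r^{04}_{10}&=\frac{\eta/2+\epsilon\sqrt R\,\eta'}{1+\epsilon R},\nonumber\\
{\rm Im}\,r^2_{10}=-{\rm Re}\,r^1_{10}&=\frac{\eta}{2(1+\epsilon R)},&
r^5_{11}=-r^5_{1-1}={\rm Im}\,r^6_{1-1}&=\frac{\eta'}{\sqrt2\,(1+\epsilon R)} .
\end{align}
The other eight elements keep their SCHC values. In particular, ${\rm Re}\,r^5_{10}-{\rm Im}\,r^6_{10}=\sqrt{R/2}\,/(1+\epsilon R)$.

At twist 3, equations (\ref{local}) and (\ref{R3}) fix $\eta$ and $\eta'$. To this order, all 15 elements then follow from the $Q^2$ dependence of the two forward cross sections. If $d\sigma_L/dt$ behaves locally as $(Q^2)^{-n}$ at fixed rapidity, we find
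\begin{equation}
r^5_{00}=\frac{\sqrt{|t|}}{1+\epsilon R}\left[\frac{\sqrt R}{\bar M}-\frac{(n+1)R}{4Q}\right].
\end{equation}
The bounds (\ref{window}) give a test which needs neither $R$ nor $n$:
\begin{equation}
\frac{\sqrt{|t|}}{\sqrt2\,\bar M}\ \le\ \frac{r^5_{00}}{{\rm Re}\,r^5_{10}-{\rm Im}\,r^6_{10}}\ \le\ \frac{\sqrt{2|t|}}{\bar M}.
\label{test}
\end{equation}

For $\bar M=m_\rho$ and $|t|=0.138$ GeV$^2$, the allowed range is $0.34$ to $0.68$. The H1 values tabulated in \cite{Royen} give $0.093/0.286=0.33$, with a statistical error of about $0.08$. The model of \cite{Royen} gives $0.54$. This comparison is only indicative, since the data are averaged over wide bins and their mean $Q^2$ of $4.8$ GeV$^2$ is low for a twist expansion.

\section{Conclusion.}

For massless quarks and a rotationally invariant $q\bar q$ wave function, the five helicity amplitudes of the dipole picture contain exactly two free functions at each $t\ne0$. The flips follow from the non-flip amplitudes through (\ref{c1}, \ref{c2}), and at twist 3 through (\ref{R1})--(\ref{R3}). They cannot all vanish over a range of $Q^2$ unless the whole process does. The violation of SCHC, previously calculated for particular models of the proton, thus holds for every dipole amplitude.

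Near $t=0$, and for cross sections which grow with the dipole size, the leading flip obeys the optimal bounds (\ref{window}) and (\ref{lower}). Its minimum is reached by the black disc. A measured departure from (\ref{R1})--(\ref{R3}) could not be repaired by refitting the dipole amplitude. It would point to quark masses, to meson structure beyond (\ref{t3}), or to corrections beyond the leading-order eikonal approximation.

\appendix
\section{A dipole amplitude with prescribed non-flip profiles.}

Fix $\Delta\ne0$, and let $P$ and $U$ be smooth functions of compact support in $\zeta>0$. Define $S$ and $D$ by (\ref{c1}, \ref{c2}). They are again smooth and of compact support.

For any $\N$, introduce
\[
W(\zeta,\phi)=\frac12\int_{-1}^1d\beta\,s^2\,\G .
\]
The profiles $P$ and $D$ of $\N$ are the azimuthal averages of $W$ and of $W\cos2\phi$. We look for an $\N$ such that $W=P+2D\cos2\phi$.

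Put $v=r^2/4=\zeta^2/s^2$ and $\kappa=\Delta\cos\phi$. For $\beta>0$ we have $\zeta\beta/s=\sqrt{v-\zeta^2}$ and $d\beta=\zeta^2dv/(2v^{3/2}\sqrt{v-\zeta^2})$. Therefore
\begin{equation}
\frac W{\zeta^4}=\int_{\zeta^2}^\infty dv\;k_\kappa(v-\zeta^2)\,\frac{\N}{2v^{5/2}},
\qquad k_\kappa(y)=\frac{\cos(\kappa\sqrt y)}{\sqrt y}.
\label{abel}
\end{equation}
This is a classical generalised Abel equation. The Laplace transform of $k_\kappa$ is $\sqrt{\pi/q}\,e^{-\kappa^2/4q}$, so the convolution of $k_\kappa$ with $k_{i\kappa}$ is the constant $\pi$.

Write $F(\zeta^2,\phi)=(P+2D\cos2\phi)/\zeta^4$, and choose
\begin{equation}
\N=-\frac{2v^{5/2}}\pi\int_0^\infty dy\,\frac{\cosh(\kappa\sqrt y)}{\sqrt y}\;\partial_vF(v+y,\phi).
\end{equation}
The right-hand side of (\ref{abel}) is then $-\int_{\zeta^2}^\infty\partial_vF\,dv=F(\zeta^2,\phi)$, as required. This $\N$ is even in $\phi$, is smooth for $r>0$, is ${\cal O}(r^5)$ at the origin and vanishes at large $r$. It satisfies (\ref{growth}) with $p=0$.

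It has the prescribed $P$ and $D$. Its profile $S$ differs from the prescribed one by a solution of $(\theta-3)S=0$. Both profiles are bounded, so the difference vanishes. The same argument, applied to $(\theta-2)Z=0$, shows that it also has the prescribed $U$.

\end{document}
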